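\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts}
\newcommand{\ka}{\kappa}
\newcommand{\na}{\nabla}
\newcommand{\bna}{\bar\nabla}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cO}{\mathcal{O}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Curvature flow in hyperbolic space]{Global existence and breakdown for the curvature flow of complete hypersurfaces in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the long time behavior of the modified curvature flow of complete hypersurfaces in hyperbolic space with prescribed asymptotic boundary, for every concave curvature function and every $\sigma\in(0,1)$. For star-shaped initial data, and for the vertical graphs considered by Xiao, there is a global viscosity solution with bounded curvature. It is smooth after a finite time and converges exponentially. The flow remains smooth and admissible for all such data if and only if the curvature function lives on the positive cone. An arbitrarily small change of the speed removes the breakdown.
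\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n=\partial_\infty\mathbb H^{n+1}\setminus\{\infty\}$, $n\ge2$, be a bounded smooth domain, let $\Gamma=\partial\Omega$, and let $\sigma\in(0,1)$. We study the modified general curvature flow
\begin{equation}\label{flow}
\dot X=(f(\ka)-\sigma)\nu_H,\qquad \partial_\infty\Sigma(t)=\Gamma,\qquad \Sigma(0)=\Sigma_0 .
\end{equation}
We work in the half-space $\{X=(x,u):u>0\}$ with metric $\bar g=u^{-2}|dX|^2$. The Euclidean unit normal $\nu$ of $\Sigma(t)$ points into the unbounded component of the complement, $\nu_H=u\nu$, and $\ka=(\ka_1,\dots,\ka_n)$ are the hyperbolic principal curvatures with respect to $\nu_H$. For a vertical graph, \eqref{flow} becomes
\begin{equation}\label{graphflow}
u_t=(f(\ka)-\sigma)\,u\sqrt{1+|Du|^2}\ \text{ in }\Omega,\qquad u=0\ \text{ on }\Gamma .
\end{equation}

Let $K\subset\R^n$ be an open symmetric convex cone containing the positive cone $K_n^+$. We assume throughout that $f\in C^\infty(K)\cap C(\overline K)$ is symmetric and satisfies
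\begin{gather}
f_i=\partial f/\partial\ka_i>0\ \text{ in }K,\qquad f\text{ is concave},\label{f1}\\
f>0\ \text{ in }K,\qquad f=0\ \text{ on }\partial K,\label{f2}\\
f\text{ is homogeneous of degree one},\qquad f(1,\dots,1)=1.\label{f3}
\end{gather}
The main examples are $(H_k/H_l)^{1/(k-l)}$, $0\le l<k\le n$, on the G\aa rding cones, where $H_k$ is the normalized $k$-th elementary symmetric function. A hypersurface is \emph{admissible} if $\ka\in K$.

Lin and Xiao \cite{LX} introduced \eqref{flow} for the mean curvature; see \cite{ALZ,HLZ} for later work on that case. Xiao considered convex hypersurfaces in \cite{X1} and general cones in \cite{X}. The main theorem of \cite{X} asserts long time existence and convergence when $\sigma>\sigma_0\approx0.146$, $\Gamma$ is mean convex, and $\Sigma_0$ is a vertical graph with $f\le\sigma<\nu^{n+1}$. The problem posed there is to find smooth admissible solutions for all $\sigma\in(0,1)$. The stationary equation $f(\ka)=\sigma$ was solved for $\sigma>0.3704$ and mean convex $\Gamma$ by Guan and Spruck \cite{GS}, and on the positive cone for all $\sigma$ by Guan, Spruck and Xiao \cite{GSX}. For recent work on the full range of $\sigma$ for particular functions $f$, see \cite{MY,SS,W}.

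Our subject is the evolution problem. We show that the size of $\sigma$ plays no role in it, and that the real obstruction is the shape of the cone $K$.

We call $\Sigma_0$ an \emph{initial hypersurface} if it is admissible, its Euclidean closure is a smooth compact hypersurface with boundary $\Gamma$, $0<\nu^{n+1}<1$ on $\Gamma$, and one of the following holds:
\begin{itemize}
\item[(S)] $\Sigma_0$ is a radial graph over the upper hemisphere and $X\cdot\nu>0$ on $\overline{\Sigma}_0$;
\item[(V)] $\Sigma_0$ is a vertical graph over $\Omega$ and $f(\ka)\le\sigma\le\nu^{n+1}$.
\end{itemize}
Condition (V) is essentially the hypothesis of \cite{X}. Condition (S) involves no sign of $f-\sigma$, no smallness, and no compatibility with $\sigma$ along $\Gamma$. By a \emph{graph} we mean a radial graph in case (S) and a vertical graph in case (V).

A smooth solution is \emph{regular} if, on each compact time interval, $\ka$ stays in a compact subset of $K$ and all covariant derivatives of the second fundamental form are bounded. We also use admissible viscosity solutions, as in \cite{Tr}. A continuous family of graphs is a \emph{viscosity solution} of \eqref{flow} if the following holds at every point where a smooth moving hypersurface touches it locally in space-time. If the test hypersurface lies on the side to which $\nu$ points, then it has $\ka\in\overline K$ and normal speed at most $f(\ka)-\sigma$. If it lies on the other side and has $\ka\in K$, then its normal speed is at least $f(\ka)-\sigma$.

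\begin{theorem}\label{main}
Let $f$ satisfy \eqref{f1}--\eqref{f3}, let $\sigma\in(0,1)$, and let $\Sigma_0$ be an initial hypersurface. Then \eqref{flow} has a viscosity solution $\Sigma(t)$, $0\le t<\infty$, consisting of complete $C^{1,1}$ graphs, with the following properties.
\begin{enumerate}
\item There are $C,\gamma>0$ such that $|\ka|\le C$ and the normal speed is at most $Ce^{-\gamma t}$ in absolute value.
\item There are $T_1\in(0,\infty]$ and $T_2<\infty$ such that the solution is regular on $[0,T_1)$ and on $[T_2,\infty)$.
\item $\Sigma(t)$ converges exponentially, with all derivatives, to a complete graph with $f(\ka)=\sigma$ and asymptotic boundary $\Gamma$.
\item If $K=K_n^+$, or if $f(\ka)\ge\sigma$ on $\Sigma_0$, then $T_1=\infty$.
\end{enumerate}
\end{theorem}

The passage through weak solutions cannot be avoided.

\begin{theorem}\label{break}
Let $f$ satisfy \eqref{f1}--\eqref{f3} with $K\ne K_n^+$. Let $\sigma\in(0,1)$, $T>0$, and let $\Omega$ be the unit ball. There is $u_0\in C^\infty(\overline\Omega)$ whose graph is an initial hypersurface satisfying both \textup{(S)} and \textup{(V)}, with $f(\ka)<\sigma<\nu^{n+1}$ in $\Omega$, such that \eqref{graphflow} has no admissible solution
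$u\in C^{2,1}(\Omega\times(0,T])\cap C(\overline\Omega\times[0,T])$ with $u(\cdot,0)=u_0$.
\end{theorem}

Thus, for each $\sigma\in(0,1)$, \emph{the flow \eqref{flow} has a global regular solution for every initial hypersurface if and only if $K=K_n^+$}. In particular \cite[Theorem 1.1]{X} does not hold as stated for $f=H_k^{1/k}$ with $k<n$. Its proof deduces uniform ellipticity from the curvature bound, and that step needs a positive lower bound for $f(\ka)$.

To construct the weak solution we use the flows
\begin{equation}\label{flowth}
\dot X=\Phi(f(\ka))\,\nu_H,\qquad \Phi(s)=(s-\sigma)\Big(1+\frac{\theta}{s}\Big),\qquad 0\le\theta\le\sigma .
\end{equation}
They all have the same stationary solutions, and $\theta=0$ gives \eqref{flow}.

\begin{theorem}\label{reg}
Under the hypotheses of Theorem \ref{main}, for every $\theta\in(0,\sigma]$ the flow \eqref{flowth} has a unique regular solution on $[0,\infty)$. It satisfies \textup{(1)} and \textup{(3)} with $C$ and $\gamma$ independent of $\theta$.
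\end{theorem}

\begin{remark}
We do not prove that the viscosity solution is unique after the time $T_1$. We also do not treat vertical graphs that satisfy neither (S) nor (V).
\end{remark}

We work directly on the complete hypersurface, without approximating Dirichlet problems. Equidistant spheres as barriers, and Killing fields in the gradient estimate, are taken from \cite{GS,LX}. The curvature estimate starts from the quotient $\ka_{\max}/(\nu^{n+1}-a)$ of \cite{GS,X}. We add a convex function of position, as in \cite{CNS,SUW}, and separate the indices as in \cite{SUW}. In hyperbolic space this function has to stay bounded up to infinity, and we build it from the totally geodesic hyperplanes over the balls inscribed in $\Omega$. The decay of the speed comes from a bounded strict supersolution of the linearized equation. Neither estimate uses uniform parabolicity, which is why both survive as $\theta\to0$.

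Section \ref{s2} collects formulas, and Section \ref{s3} contains short time existence and the evolution equations. Gradient, boundary and curvature estimates occupy Sections \ref{s4}, \ref{s5} and \ref{s6}. Theorems \ref{main} and \ref{reg} are proved in Section \ref{s7}, and Theorem \ref{break} in Section \ref{s8}.

\section{Formulas for hyperbolic principal curvatures}\label{s2}

Write $y=\nu^{n+1}$. The hyperbolic and Euclidean principal curvatures are related by $\ka_i=u\tilde\ka_i+y$. For a vertical graph the $\ka_i$ are the eigenvalues of
\begin{equation}\label{Au}
A[u]=y\,\big(I+u\,G\,D^2u\,G\big),\qquad G=(I+Du\otimes Du)^{-1/2};
\end{equation}
see \cite{GS}. We write $F$ for $f$ evaluated on the eigenvalues of a symmetric matrix, and set
\[
\cT=\sum f_i,\qquad \cQ=\sum f_i\ka_i^2 .
\]
Conditions \eqref{f1}--\eqref{f3} give
\[
\sum f_i\ka_i=F,\qquad \cT\ge1,\qquad |\ka_i|\le(n-1)\ka_{\max},\qquad F(A+sI)\ge F(A)+s\quad(s\ge0).
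\]

We compute in a hyperbolic orthonormal frame $\tau_i=ue_i$ of principal directions, where the $e_i$ are Euclidean unit vectors. Subscripts on functions denote derivatives along $\tau_i$. Regarding $\nu$ as a map into $\R^{n+1}$,
\begin{equation}\label{dnu}
\nu_i=(y-\ka_i)e_i,\qquad |u_i|\le u .
\end{equation}
If $\psi$ is a function on $\mathbb H^{n+1}$, its Hessians on $\Sigma$ and on $\mathbb H^{n+1}$ satisfy
\begin{equation}\label{hess}
\na_{ij}\psi=\bna_{ij}\psi+h_{ij}\,\nu_H(\psi).
\end{equation}
A \emph{plane function} is the hyperbolic sine of the signed distance to a totally geodesic hyperplane. For the hemisphere over $B_r(a)\subset\R^n$ it is $\pm\ell_{a,r}$, where
\[
\ell_{a,r}=\frac{r^2-|X-a|^2}{2ru}.
\]
For every plane function $\ell$,
\begin{equation}\label{plane}
\bna^2\ell=\ell\,\bar g,\qquad |\bna\ell|^2=1+\ell^2 .
\end{equation}
Also $\bna^2(1/u)=\bar g/u$ and $-\bar g\le\bna^2\log u\le0$.

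When no argument is shown, $\Phi,\Phi',\Phi''$ are evaluated at $F$. We have $\Phi'\ge1$ and $\Phi''\le0$. Put
\[
\Psi=F\Phi'-\Phi=\sigma-\theta+2\theta\sigma/F\ \ge0 .
\]
Concavity of $\Phi$ gives
\begin{equation}\label{Psi}
\Psi\le s\Phi'-\Phi(s)\quad\text{for all }s>0 .
\end{equation}
In particular $\Psi\le\sigma\Phi'$, and hence $|\Phi|\le(F+1)\Phi'$.

\section{Short time existence and evolution equations}\label{s3}

\subsection{Short time existence}
An initial hypersurface has bounded geometry of all orders. Its curvatures lie in a compact subset of $K$, because they tend to $y\,(1,\dots,1)$ at $\Gamma$. For normal graphs over $\Sigma_0$, \eqref{flowth} is therefore a uniformly parabolic equation. Schauder theory in uniform H\"older spaces gives a unique regular solution on a maximal interval $[0,T^*)$, depending continuously on $\theta$. If $T^*<\infty$, the bounds defining regularity cannot hold uniformly on $[0,T^*)$.

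On compact time intervals points move by a bounded hyperbolic distance. So $X(\cdot,t)$ is proper and extends continuously to the boundary, with the same boundary values as $X(\cdot,0)$.

Until the end of Section \ref{s7}, $\Sigma(t)$ is a regular solution of \eqref{flowth} with $\theta\in[0,\sigma]$. Positive constants $c,C$ depend only on $f$, $\sigma$ and $\Sigma_0$, and not on $t$ or $\theta$, unless we say otherwise.

\subsection{Evolution equations}
Define
\[
\cL=\Phi'F^{ij}\na_{ij},\qquad
\cJ=\partial_t-\cL-\Phi'(\cQ-\cT),\qquad
\cD=\partial_t-\cL+2\Phi'\sum f_i\frac{u_i}{u}\na_i .
\]
For $a\in\R^n$ let $z_a=(X-a)\cdot\nu$, and write $z=z_0$.

\begin{lemma}\label{evo}
For a function $\psi$ on $\mathbb H^{n+1}$,
\begin{equation}\label{amb}
(\partial_t-\cL)\psi=-\Phi'\sum f_i\bna_{ii}\psi-\Psi\,\nu_H(\psi).
\end{equation}
Moreover
\begin{gather}
\cJ\Phi=0,\qquad \cJ(z_a/u)=0,\qquad u\,\cJ(y/u)=\Phi'(y\cT-F)-\Phi,\label{jac}\\
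\cD z_a=(\Phi'\cQ-y\Psi)z_a,\qquad \cD y=(\Phi'\cQ-y\Psi)y+\Phi'(y\cT-F)-\Phi,\label{Dz}\\
(\partial_t-\cL)h^1_1\le\Phi'F^{ij,kl}h_{ij1}h_{kl1}+\Phi'\ka_1(\cQ+\cT)-\Psi(\ka_1^2-1).\label{h11}
\end{gather}
\end{lemma}

\begin{proof}
Equation \eqref{amb} follows from \eqref{hess}. A normal variation $w\nu_H$ changes $h_i^j$ by
\[
\na_i\na^jw+w(h_i^kh_k^j-\delta_i^j).
\]
Hence $\cJ$ is the linearization of the quantity (normal speed) $-\,\Phi(F)$. Time translations and dilations centered at $a$ preserve solutions, which gives the first two identities in \eqref{jac}. Vertical translation has normal component $y/u$. To first order it changes the normal speed by $-\Phi/u$ and $\ka_i$ by $\tilde\ka_i=(\ka_i-y)/u$. This gives the third identity.

By \eqref{amb}, $u\cJ(1/u)=y\Psi-\Phi'\cQ$. Therefore
$u\cJ(w/u)=\cD w-(\Phi'\cQ-y\Psi)w$ for every $w$, and \eqref{Dz} follows.

Finally, the Gauss, Codazzi and Ricci equations give
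\[
F^{ij}\na_{11}h_{ij}=F^{ij}\na_{ij}h_{11}+\ka_1(\cQ+\cT)-F(\ka_1^2+1).
\]
Insert this in $\partial_th_1^1=\na_{11}\Phi+\Phi(\ka_1^2-1)$. Using $\Phi''\le0$ and $-F\Phi'-\Phi\le\Psi$ we obtain \eqref{h11}.
\end{proof}

We use the maximum principle in the following form.

\begin{lemma}\label{mp}
Let $w$ be bounded and continuous for $0\le t\le T<T^*$, with $w\ge0$ at $t=0$. Suppose that near each point where $w<0$, $w$ is the minimum of finitely many smooth functions, each satisfying
$(\partial_t-\cL)w\ge-\Lambda(|w|+|\na w|)$ for a fixed constant $\Lambda$. Then $w\ge0$.
\end{lemma}

\begin{proof}
Choose $C_0$ so that $\beta=C_0-\log u\ge1$. This function is proper, and $|\na\beta|$ and $(\partial_t-\cL)\beta$ are bounded for $t\le T$. If $\Lambda'$ is large, then for every $\epsilon>0$ the function $w+\epsilon e^{\Lambda't}\beta$ cannot have a first zero. Let $\epsilon\to0$.
\end{proof}

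In particular, by \eqref{jac}, each of the conditions $F\le\sigma$ and $F\ge\sigma$ is preserved.

\section{Gradient estimates}\label{s4}

In case (S) let $\delta_0=\min_{\overline\Sigma_0}z>0$. Define
\[
\Theta=z+\tfrac12\delta_0y,\quad v=z/u\quad\text{in case (S)};\qquad
\Theta=y,\quad v=y/u\quad\text{in case (V)}.
\]

\begin{proposition}\label{grad}
In case \textup{(S)},
\begin{equation}\label{zbound}
z\ge\delta_0\sqrt{1-y^2}\ \text{ everywhere},\qquad z\ge\delta_0\ \text{ where }y\le0 .
\end{equation}
In case \textup{(V)}, $F\le\sigma\le y$. In both cases $\Sigma(t)$ is a graph, $v>0$, $\cJ v\ge0$, and $\Theta\ge2\alpha$ for a constant $\alpha>0$.
\end{proposition}

\begin{proof}
\emph{Case} (S). For $|a|\le\delta_0$ we have $z_a\ge0$ at $t=0$. By \eqref{Dz} and Lemma \ref{mp} this persists, which is the first inequality in \eqref{zbound}. In particular $z\ge\delta_0$ where $y=0$. Where $y<0$, \eqref{Dz} gives $\cD z\ge0$. Apply Lemma \ref{mp} to the continuous function equal to $\min(0,z-\delta_0)$ on $\{y\le0\}$ and to $0$ elsewhere. This gives the second inequality.

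It follows that $\Theta\ge\delta_0/2$. Also $z>0$, since $z=u$ where $y=1$. By \eqref{jac}, $\cJ v=0$.

\emph{Case} (V). We know that $F\le\sigma$, so $\Phi\le0$. The right side of the equation for $\cD y$ is a polynomial in $y$ whose coefficients are bounded on compact time intervals. Its value at $y=\sigma$ is
\[
\Phi'\big[\sigma(\cQ+\cT)-(1+\sigma^2)F\big]-(1-\sigma^2)\Phi
\ \ge\ (1-\sigma^2)\big[\Phi'(\sigma\cT-F)-\Phi\big]\ \ge\ 0 .
\]
Here we used $\cQ\ge2\sigma F-\sigma^2\cT$. Lemma \ref{mp} gives $y\ge\sigma$, and then \eqref{jac} gives $\cJ v\ge0$.

In both cases the radial, respectively vertical, projection of $\Sigma(t)$ is an orientation preserving local diffeomorphism. It is homotopic to the initial projection with fixed boundary values. By degree it is a diffeomorphism onto the hemisphere, respectively onto $\Omega$.
\end{proof}

\section{Boundary estimates}\label{s5}

Let $b(s)=s/\sqrt{1-s^2}$. Equidistant spheres evolve under \eqref{flowth} through equidistant spheres, and their curvature $s(t)\in(0,1)$ satisfies
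\begin{equation}\label{ode}
\dot s=-(1-s^2)\Phi(s).
\end{equation}

\begin{lemma}\label{barrier}
Let $s(t)$ solve \eqref{ode}, and let $\ell$ be a plane function such that $\Gamma$ is disjoint from the closure of $\{\ell\ge0\}$.
\begin{enumerate}
\item If $\ell\le b(s(0))$ on $\Sigma_0$, then $\ell\le b(s(t))$ on $\Sigma(t)$.
\item If $\ell=\ell_{a,r}$ with $\overline{B_r(a)}\cap\overline\Omega=\emptyset$, and $\ell\le-b(s(0))$ on $\Sigma_0$, then $\ell\le-b(s(t))$ on $\Sigma(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\ell\to-\infty$ at infinity on $\Sigma(t)$, the maximum $M(t)$ of $\ell$ is attained and is locally Lipschitz in $t$.

(1) Write $M=b(m)$. When $m>0$, \eqref{amb}, \eqref{plane} and \eqref{Psi} give, for almost every $t$,
\[
M'\le\sqrt{1+M^2}\,(\Psi-m\Phi')\le-\sqrt{1+M^2}\,\Phi(m).
\]
That is, $m'\le-(1-m^2)\Phi(m)$. Hence $m\le s$.

(2) Write $M=-b(m)$. The set $\{\ell>M\}$ is connected, misses $\Sigma(t)$, and is adjacent to $B_r(a)$. So it lies in the unbounded component, and $\nu_H=\bna\ell/|\bna\ell|$ at a maximum point. There \eqref{hess} gives $\ka_i\le m$ for all $i$, so $0<F\le m$. Thus $M'\le\sqrt{1+M^2}\,\Phi(m)$, that is, $m'\ge-(1-m^2)\Phi(m)$. Hence $m\ge s$.
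\end{proof}

For $p\in\Gamma$ let $n_p$ be the outer unit normal of $\Omega$. Let $y_p(t)$ solve \eqref{ode} with $y_p(0)$ equal to the value of $\nu^{n+1}$ on $\overline\Sigma_0$ at $p$. Put
\[
b_p=b(y_p),\qquad N_p=\sqrt{1-y_p^2}\;n_p+y_pe_{n+1}.
\]
The point $\sigma$ is an attracting nondegenerate zero of \eqref{ode}. So $y_p(t)$ stays in a compact subset of $(0,1)$, and its derivatives in $p$ and $t$ are bounded uniformly in $t$ and $\theta$.

Let $\ell_p^\pm=\ell_{p\pm rn_p,\,r}$, where $r>0$ is small and fixed. For $x$ near $\Gamma$ write $x=p-d\,n_p$, where $p=p(x)$ is the nearest point of $\Gamma$.

\begin{proposition}\label{bdry}
On $\Sigma(t)$ we have $|X|\le C$, and $\ell_p^-\le b_p(t)$ for all $p\in\Gamma$. There is $\epsilon_0>0$ such that at each point of $\Sigma(t)$ with $u\le\epsilon_0$, $x$ is near $\Gamma$ and, for $p=p(x)$,
\begin{equation}\label{near}
|d-b_pu|\le Cu^2,\qquad \ell_p^-(X)\ge b_p-Cu\ge c .
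\end{equation}
\end{proposition}

\begin{proof}
Apply Lemma \ref{barrier}(1) with $s\equiv\sigma$. Taking $\ell=-\ell_{0,R}$ with $R$ large gives $|X|\le C$. Taking $\ell=\ell_{a,\rho}$ with $a\notin\Gamma$ and $\rho$ small shows that points of $\Sigma(t)$ with small $u$ are close to $\Gamma$, uniformly in $t$.

The sets $\{\ell_p^->b_p(0)\}$ and $\{\ell_p^+>-b_p(0)\}$ are the upper parts of the Euclidean balls of radius $r'=r\sqrt{1+b_p(0)^2}$ centered at $p\mp r'N_p(0)$. These balls are tangent to $\overline\Sigma_0$ at $p$. If $r$ is small they miss $\Sigma_0$, for every $p$. Since $\ell_{a,\rho}$ increases with $\rho$, Lemma \ref{barrier} applies to the smaller concentric discs. In the limit we obtain
\[
\ell_p^-\le b_p(t),\qquad \ell_p^+\le-b_p(t)\qquad\text{on }\Sigma(t).
\]
At $X=(p-d\,n_p,u)$ we have $\ell_p^\mp=\pm d/u-(d^2+u^2)/(2ru)$. Hence $|d-b_pu|\le(d^2+u^2)/(2r)$. Since $d$ and $u$ are small, \eqref{near} follows.
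\end{proof}

\section{$C^2$ global estimates}\label{s6}

\begin{theorem}\label{curv}
$|\ka|\le C$ on $\Sigma(t)$ for all $t\in[0,T^*)$.
\end{theorem}

We first construct a bounded function that is uniformly convex along the flow.

\begin{lemma}\label{convex}
There is a continuous function $\psi$ on $\mathbb H^{n+1}$ with $0\le\psi\le C$ on $\Sigma(t)$ and the following property. For each $X_0\in\Sigma(t)$ there is a smooth function $\hat\psi\le\psi$ such that, at $X_0$,
\[
\hat\psi=\psi,\qquad |\bna\hat\psi|\le C,\qquad \bna^2\hat\psi\ge c\,\bar g .
\]
\end{lemma}

\begin{proof}
Let $\psi_1=\max(0,\max_p\ell_p^-)$. Let $\psi_2=\chi(u)/u$, where $0\le\chi\le1$ is smooth, $\chi=0$ for $u\le\epsilon_0/2$, and $\chi=1$ for $u\ge\epsilon_0$. Set $\psi=B_1\psi_1+\psi_2$ and $\hat\psi=B_1\ell+\psi_2$, where $\ell$ is the function $0$ or $\ell_p^-$ that realizes $\psi_1(X_0)$. By Proposition \ref{bdry}, $0\le\ell(X_0)\le C$.

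If $u\ge\epsilon_0$ at $X_0$, then $\bna^2\hat\psi\ge\bar g/u\ge c\,\bar g$. If $u\le\epsilon_0$, then $\ell(X_0)\ge c$ by \eqref{near}, and $\bna^2\hat\psi\ge(cB_1-C)\bar g$. Take $B_1$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{curv}]
Fix $T<T^*$ and $\epsilon\in(0,1]$, and let $B\ge1$ be a constant to be chosen. The function
\[
W=\log\ka_{\max}-\log(\Theta-\alpha)+B\psi+\epsilon\log u
\]
attains its maximum over $0\le t\le T$. It suffices to bound $\ka_{\max}$ at a maximum point independently of $T$ and $\epsilon$, and then to let $\epsilon\to0$. We may assume the maximum occurs at a positive time. Order the curvatures there so that $\ka_1=\ka_{\max}\ge1$. As usual, we replace $\ka_{\max}$ by $h_{11}/g_{11}$ in suitable coordinates, and $\psi$ by $\hat\psi$.

Put $\omega=B\hat\psi+\epsilon\log u$ and
\[
\beta_i=\frac{h_{11i}}{\ka_1},\qquad \pi_i=\frac{\Theta_i}{\Theta-\alpha}.
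\]
At the maximum point $\beta_i=\pi_i-\omega_i$. We have $2\alpha\le\Theta\le C$, and \eqref{dnu} gives $|\Theta_i|\le C(1+|\ka_i|)$. By \eqref{Dz}, \eqref{Psi} and \eqref{amb},
\begin{align*}
(\partial_t-\cL)\Theta&\ge\Phi'\Big[\Theta\cQ-C\sum f_i(1+|\ka_i|)\Big],\\
(\partial_t-\cL)\omega&\le-(cB-1)\Phi'\cT+CB\Psi .
\end{align*}
Choose $c_1>0$ with $\alpha/(\Theta-\alpha)\ge2c_1$, and use $C\sum f_i|\ka_i|\le c_1\cQ+C'\cT$. Combining these inequalities with \eqref{h11}, we get
\begin{align*}
0\le(\partial_t-\cL)W\le{}&\Phi'\Big[\frac{F^{ij,kl}h_{ij1}h_{kl1}}{\ka_1}+\sum f_i(\beta_i^2-\pi_i^2)-c_1\cQ-(cB-C)\cT\Big]\\
&-\Psi\,(\ka_1-1-CB),
\end{align*}
where $c,C$ do not depend on $B$. Fix $B$ with $cB\ge C$. Since $\Psi\ge0$, either $\ka_1\le1+CB$, and we are done, or
\begin{equation}\label{key}
c_1\cQ\le\frac{F^{ij,kl}h_{ij1}h_{kl1}}{\ka_1}+\sum f_i(\beta_i^2-\pi_i^2).
\end{equation}

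Now that $B$ is fixed,
\[
\beta_i^2-\pi_i^2=\omega_i^2-2\pi_i\omega_i\le C_2(1+|\ka_i|).
\]
Choose $L$ so that $C_2(1+s)\le c_1s^2/2$ for $s\ge L$. We may assume $\ka_1\ge2L$. Divide the indices into three sets:
\[
I_1=\{|\ka_i|\ge L\},\quad I_2=\{|\ka_i|<L,\ f_i\le4f_1\},\quad I_3=\{|\ka_i|<L,\ f_i>4f_1\}.
\]
The terms of the sum in \eqref{key} with $i\in I_1$ add up to at most $c_1\cQ/2$. Those with $i\in I_2$ add up to at most $Cf_1$. For $i\in I_3$ we have $f_i-f_1\ge\frac34f_i$ and $0<\ka_1-\ka_i\le\frac32\ka_1$. The formula for the second derivative of a concave symmetric function \cite{A} and the Codazzi equations then give
\[
\frac{F^{ij,kl}h_{ij1}h_{kl1}}{\ka_1}\le-2\sum_{i\in I_3}\frac{(f_i-f_1)\ka_1}{\ka_1-\ka_i}\beta_i^2\le-\sum_{i\in I_3}f_i\beta_i^2 .
\]
So \eqref{key} reduces to $c_1\cQ/2\le Cf_1$. Since $\cQ\ge f_1\ka_1^2$, we conclude that $\ka_1\le C$.
\end{proof}

\section{Convergence to a stationary solution}\label{s7}

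For $x$ near $\Gamma$ define $N(X,t)=N_{p(x)}(t)$.

\begin{lemma}\label{normal}
After decreasing $\epsilon_0$, we have $|\nu-N|\le C\sqrt u$ where $u\le\epsilon_0$. Moreover $c\le uv\le C$ and $|\na\log v|\le C$ on all of $\Sigma(t)$.
\end{lemma}

\begin{proof}
Let $X\in\Sigma(t)$ have $u\le\epsilon_0$, and let $p=p(x)$. By Proposition \ref{bdry}, $\ell_p^-(X)$ is within $Cu$ of the supremum of $\ell_p^-$ on $\Sigma(t)$. By Theorem \ref{curv}, \eqref{hess} and \eqref{plane}, the Hessian of $\ell_p^-$ is bounded on the intrinsic unit ball about $X$. Hence $|\na\ell_p^-|^2\le Cu$ at $X$.

The Euclidean gradient of $-\ell_p^-$ at $X$ has the direction of $N_p+O(u)$. Therefore $\nu=\pm N_p+O(\sqrt u)$. In case (S) we have $p\cdot n_p>0$, and in both cases $y_p\ge c$. So the minus sign would contradict $\Theta>0$ when $u$ is small.

In case (V), $uv=y\ge\sigma$. In case (S), \eqref{zbound} now gives $z\ge c$ where $u$ is small, and also where $y\le0$. Where $y\ge0$, \eqref{zbound} gives
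\[
u\sqrt{1-y^2}\le Cz,\qquad uy\le z+C\sqrt{1-y^2}\le Cz,
\]
so $z\ge cu$. Thus $uv\ge c$ everywhere. The gradient bound follows from \eqref{dnu}.
\end{proof}

\begin{proposition}\label{decay}
$|\Phi|\le Ce^{-\gamma t}$, where $\gamma>0$ is independent of $\theta$.
\end{proposition}

\begin{proof}
We construct a function $w$ with $c\le w\le C$ which is locally the minimum of smooth functions satisfying $\cJ w\ge c$. Then $\cJ(e^{-\gamma t}w)\ge0$ for small $\gamma$. Since $\cJ\Phi=0$, Lemma \ref{mp} applied to $Ce^{-\gamma t}w\pm\Phi$ proves the proposition.

\emph{Near infinity.} The curvature is bounded, so \eqref{Dz} and \eqref{Psi} give $|(\partial_t-\cL)\nu|\le C\Phi'\cT$. Here the horizontal components of $\nu$ are differences of functions $z_a$. By \eqref{amb} and the bounds on $y_p$,
\[
|(\partial_t-\cL)N|\le C\Phi'\cT,\qquad |\na N|\le Cu .
\]
Put $\xi_i=\ka_i-y$. By \eqref{dnu} and Lemma \ref{normal},
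\[
(\partial_t-\cL)|\nu-N|^2\le\Phi'\Big[C\sqrt u\,\cT-\sum f_i\xi_i^2\Big].
\]
For small $u$ we have $1-y^2\ge c$. So there is a constant $m$ such that $\ka_i^2\le y^2+\frac12(1-y^2)+m\xi_i^2$. Let $w_1=1-m|\nu-N|^2$. Then
\[
\cJ w_1\ge\Phi'\Big[m\sum f_i\xi_i^2+\cT-\cQ-C\sqrt u\,\cT\Big]\ge\Phi'\cT\Big[\frac{1-y^2}2-C\sqrt u\Big].
\]
Hence there is $\epsilon_1>0$ such that $\frac12\le w_1\le1$ and $\cJ w_1\ge c$ on $\{u\le\epsilon_1\}$.

\emph{Away from infinity.} By Lemma \ref{normal} we can choose first a constant $B_2$ and then $\epsilon_2\in(0,\epsilon_1)$ so that
\begin{equation}\label{glue}
v<B_2/2\ \text{ where }u=\epsilon_1,\qquad v>2B_2\ \text{ where }u=\epsilon_2 .
\end{equation}
On $\{u\ge\epsilon_2\}$ let
\[
q=1/u,\qquad E=\tfrac12e^{M(q-1/\epsilon_2)}\le\tfrac12,\qquad w_2=v(1-E).
\]
By \eqref{amb} and \eqref{Psi}, $(\partial_t-\cL)q=q(y\Psi-\Phi'\cT)\le-(1-\sigma)q\Phi'\cT$. Using $\cJ v\ge0$,
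\begin{align*}
\cJ w_2&\ge vE\Phi'\Big[M(1-\sigma)q\cT+\sum f_i\big(M^2q_i^2+2Mq_i(\log v)_i\big)\Big]\\
&\ge vE\Phi'\cT\big[M(1-\sigma)q-|\na\log v|^2\big].
\end{align*}
Since $q\ge c$, we get $\cJ w_2\ge c$ for a large fixed $M$.

Set $w=B_2w_1$ on $\{u\le\epsilon_2\}$, $w=\min(B_2w_1,w_2)$ on $\{\epsilon_2\le u\le\epsilon_1\}$, and $w=w_2$ on $\{u\ge\epsilon_1\}$. By \eqref{glue} this function has the required properties.
\end{proof}

We record the consequence for higher derivatives. Suppose that $F\ge c_0>0$ on some time interval. By Theorem \ref{curv} and \eqref{f2}, $\ka$ then stays in a compact subset of $K$. After dilating by $1/u$ near any point, the graph function has bounded first and second spatial derivatives and bounded time derivative, because $uv\ge c$. It solves a uniformly parabolic equation that is concave in the second derivatives. Krylov's $C^{2,\alpha}$ estimate \cite{Kr} and the Schauder estimates bound all derivatives of the second fundamental form, away from the start of the interval. These bounds depend on $c_0$ but not on $\theta$. In particular,
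\begin{equation}\label{cont}
T^*<\infty\quad\text{implies}\quad\inf_{0\le t<T^*}\ \inf_{\Sigma(t)}F=0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{reg}]
When $\theta>0$, the bound $\Phi\ge-C$ gives $F\ge\theta\sigma/(C+\theta)$. So $T^*=\infty$ by \eqref{cont}. Property (1) is Theorem \ref{curv} together with Proposition \ref{decay}.

Since $|F-\sigma|\le|\Phi|$, there is $T_2$, independent of $\theta$, such that $F\ge\sigma/2$ for $t\ge T_2-1$. For $t\ge T_2$ all derivatives of the curvature are therefore bounded uniformly in $t$ and $\theta$. By interpolation all derivatives of $\Phi$ decay exponentially. Integrating \eqref{flowth} in time gives (3). The limit is a graph because $uv\ge c$. It lies at bounded distance from $\Sigma_0$, so its asymptotic boundary is $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The graph functions of the solutions in Theorem \ref{reg} are locally bounded in $C^{1,1}$ in space and are locally Lipschitz in time, uniformly in $\theta$. Along a sequence $\theta\to0$ they converge locally uniformly to a family of $C^{1,1}$ graphs $\Sigma(t)$. This family satisfies (1) and has asymptotic boundary $\Gamma$.

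As $\theta\to0$, $\Phi(s)\to s-\sigma$ locally uniformly on $(0,\infty)$, and always $\Phi(s)\le s-\sigma+\theta$. The two inequalities defining a viscosity solution therefore pass to the limit, by the usual argument with strict touching.

Let $[0,T_1)$ be the maximal interval of the regular solution with $\theta=0$. By continuous dependence on $\theta$, $\Sigma(t)$ agrees with that solution on $[0,T_1)$. The estimates for $t\ge T_2$ are uniform in $\theta$. This proves (2) and (3).

For (4) we use \eqref{cont} with $\theta=0$. If $F\ge\sigma$ initially, this persists, so $T_1=\infty$. If $K=K_n^+$, Theorem \ref{curv} gives $\cQ\le C_3F$. Where $F<\min(\sigma,1/C_3)$ we have $\cQ<1\le\cT$, and so
\[
(\partial_t-\cL)F=(F-\sigma)(\cQ-\cT)\ge0 .
\]
Lemma \ref{mp} gives $F\ge\min(\sigma,1/C_3,\inf_{\Sigma_0}F)$, and again $T_1=\infty$.
\end{proof}

\section{Loss of admissibility}\label{s8}

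We now prove Theorem \ref{break}. Where $F$ is close to $0$, the flow is close to the parallel motion with speed $-\sigma$. We show that this motion drives the curvature out of $K$, and that diffusion from the rest of the hypersurface arrives too late to prevent it.

Let $\cO$ be the set of symmetric matrices with eigenvalues in $K$ and $F<\sigma$. It is open. It is also connected, since any two of its points can be joined by a segment in the convex cone of admissible matrices, and this segment can be scaled down. Call $u\in C^\infty(\overline\Omega)$ \emph{good} if its graph is an initial hypersurface satisfying (S), with $A[u]\in\cO$ and $y>\sigma$ in $\Omega$. Balls $B_\rho\subset\R^n$ are centered at the origin.

\subsection{A good function}
Start from the equidistant cap over $\Omega$ with curvature $\sigma$. On it $y-\sigma$ is a positive multiple of $u$. By \eqref{hess},
\[
\Delta u=u\big[2(1-y^2)-n(1-\sigma y)\big]\le0 .
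\]
Move the cap by $X\mapsto X+\epsilon u^2\nu$. This leaves the normal along $\Gamma$ unchanged, so it changes $\nu$ and the second fundamental form by $O(\epsilon u)$. It changes $F$ by
\[
\epsilon\big(n^{-1}\Delta u-(1-\sigma^2)u\big)+O(\epsilon^2u).
\]
For small $\epsilon$ we obtain a radially symmetric good function $u^1$. Put $u_*=u^1(0)$.

\subsection{A degenerate piece}
Since $K\neq K_n^+$, some point of $K$ has a negative entry. As $K+\overline{K_n^+}\subset K$, there is $\mu>0$ with $(1,\dots,1,-\mu)\in\partial K$. Fix $R>1$ with $\mu R^2>1$.

A hypersurface of revolution about a geodesic has curvatures $\ka_1=\dots=\ka_{n-1}$, determined by the position and direction of the profile curve, and $\ka_n$, the curvature of that curve. So $\ka_n=-\mu\ka_1$ is a second order ordinary differential equation for the profile. Solve it starting tangent to the tube of radius $\coth^{-1}R$ about the axis, with the normal pointing towards the axis. After an isometry we obtain a smooth function $\varphi$ near $0\in\R^n$ with
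\[
\varphi(0)=u_*,\qquad D\varphi(0)=0,\qquad \ka[\varphi]=\ka_1(1,\dots,1,-\mu)\in\partial K,\qquad \ka_1(0)=R .
\]

Let $\varphi_s$ be the graph function of the parallel hypersurface at distance $s$ below this one. Then
\[
\partial_s\varphi_s=-\varphi_s\sqrt{1+|D\varphi_s|^2},\qquad \varphi_s(0)=u_*e^{-s}.
\]
Along the normal geodesics $\partial_s\ka_i=1-\ka_i^2$. Hence at $s=0$, near the origin,
\[
\partial_s(\ka_n+\mu\ka_1)=(1+\mu)(1-\mu\ka_1^2)<0 .
\]
So there is $c_2>0$ such that, for $x$ near $0$ and small $s>0$,
\begin{equation}\label{exit}
A[\varphi_s]+c_2sI\quad\text{is not admissible.}
\end{equation}

\subsection{The initial data}
Fix a smooth nondecreasing function $\chi_1$ with $\chi_1=0$ on $[0,1]$ and $\chi_1=1$ on $[2,\infty)$. Let $C_0=2u_*(1+2\max\chi_1')$, and choose $\beta>0$ with $F(A[\varphi](0)+C_0\beta I)<\sigma$. Then $\tilde\varphi=\varphi+\beta|x|^2/2$ satisfies $A[\tilde\varphi](0)\in\cO$.

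We first join $\tilde\varphi$ to $u^1$. Take a smooth path of symmetric matrices $M(s)$, $0\le s\le1$, from $D^2\tilde\varphi(0)$ to $D^2u^1(0)$, with $I+u_*M(s)\in\cO$. Let $R_0$ and $R_1$ be the remainders in the second order Taylor expansions of $\tilde\varphi$ and $u^1$ at $0$. For small $r$ take a logarithmic cutoff $s(x)\in[0,1]$ with
\[
s=0\text{ near }0,\qquad s=1\text{ outside }B_r,\qquad |x||Ds|+|x|^2|D^2s|\le r .
\]
Set
\[
u^2=u_*+\tfrac12M(s)x\cdot x+(1-s)R_0+sR_1 .
\]
In $B_r$ we have $A[u^2]=I+u_*M(s)+O(r)$ and $Du^2=O(r)$. So for small $r$ the function $u^2$ is good, and it equals $\tilde\varphi$ near $0$.

Next, for small $\rho>0$ and $0<\epsilon<\beta$, let
\[
k(r)=\epsilon+(\beta-\epsilon)\chi_1(r/\rho),\qquad \zeta(x)=\int_0^{|x|}rk(r)\,dr .
\]
On $B_{2\rho}$, with $k=k(|x|)$,
\[
kI\le D^2\zeta\le(1+2\max\chi_1')\beta I,\qquad |\zeta|+|D\zeta|\le4\rho k .
\]
If $\rho$ is small, \eqref{Au} gives, for every $\epsilon$,
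\[
A[\varphi]+\tfrac12u_*kI\le A[\varphi+\zeta]\le A[\varphi]+C_0\beta I,
\]
and hence $A[\varphi+\zeta]\in\cO$ on $B_{2\rho}$. For $|x|\ge2\rho$ we have $\zeta=\beta|x|^2/2-m$, with a constant $0\le m\le2\beta\rho^2$.

Let $\chi_2\in C_c^\infty(\Omega)$ be a fixed function equal to $1$ near $0$. Define $u_0=\varphi+\zeta$ on $B_{2\rho}$ and $u_0=u^2-m\chi_2$ elsewhere. Fix $\rho<1$ so small that $u_0$ is good for all $\epsilon\in(0,\beta)$ and \eqref{exit} holds on $\overline B_\rho$. Then
\begin{equation}\label{data}
u_0=\varphi+\epsilon|x|^2/2\qquad\text{on }\overline B_\rho .
\end{equation}

\subsection{Nonexistence}
Suppose that $u$ is an admissible solution as in Theorem \ref{break}. Below, $\delta\in(0,\sigma)$ is a small parameter, and the constants $C$ are independent of $\epsilon$, $\delta$ and $t$.

\emph{Step 1: $u\le u_0$.} Otherwise $u-u_0$ has a positive maximum, attained at some $x\in\Omega$ and $t>0$. Write it as $su_0(x)$. By \eqref{Au}, $A[u]+syI\le(1+s)A[u_0]$ there. Hence
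\[
F(A[u])\le\sigma+s(\sigma-y)<\sigma .
\]
So $u_t<0$, which is impossible at this maximum.

\emph{Step 2: a lower bound at the origin.} By \eqref{data} there is $r_1>0$, independent of $\epsilon$, such that the hyperbolic ball of radius $r_1$ about $(0,u_*e^{-r_1})$ lies below the graph of $u_0$. Since $F>0$, the normal speed exceeds $-\sigma$. So the distance from the center to $\Sigma(t)$ is at least $r_1-\sigma t$. Therefore
\begin{equation}\label{low}
u(0,t)\ge u_*e^{-\sigma t}=\varphi_{\sigma t}(0)\qquad\text{for }\sigma t<r_1 .
\end{equation}

\emph{Step 3: an upper bound.} Fix $\chi_3\in C_c^\infty(B_\rho)$ with $0\le\chi_3\le1$ and $\chi_3=1$ on $B_{\rho/2}$. Let
\[
\bar u(x,t)=\varphi_{s}(x)+\epsilon,\qquad s=(\sigma-\delta)t\chi_3(x).
\]
By \eqref{data} and Step 1, $u<\bar u$ on $\overline B_\rho$ at $t=0$, and on $\partial B_\rho$ at all times. Also $\|\bar u-\varphi\|_{C^2(B_\rho)}\le C(t+\epsilon)$. At a first point where $u=\bar u$ we would have
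\[
A[u]\le A[\varphi]+C(t+\epsilon)I,\qquad
u_t\ge\bar u_t\ge-\big(\sigma-\delta+C(t+\epsilon)\big)u\sqrt{1+|Du|^2}.
\]
The second inequality and \eqref{graphflow} give $F(A[u])\ge\delta-C(t+\epsilon)$. The first shows that $F(A[u])$ tends to $0$ uniformly as $t+\epsilon\to0$, because $f$ is continuous on $\overline K$ and $\ka[\varphi]\in\partial K$.

Thus there is $t_0=t_0(\delta)>0$ such that $u<\bar u$ on $\overline B_\rho\times[0,t_0]$ whenever $\epsilon\le t_0$. We may take $t_0<\min(T,r_1,\beta)$, and small enough that \eqref{exit} holds with $s=\sigma t_0$. Now choose $\epsilon=\delta t_0$. Then
\begin{equation}\label{up}
u(\cdot,t_0)\le\varphi_{(\sigma-\delta)t_0}+\epsilon\le\varphi_{\sigma t_0}+C_4\delta t_0\qquad\text{on }\overline B_{\rho/2}.
\end{equation}

\emph{Step 4: the contradiction.} By \eqref{low} and \eqref{up}, the function
\[
u(\cdot,t_0)-\varphi_{\sigma t_0}-8C_4\delta t_0|x|^2/\rho^2
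\]
has an interior maximum on $\overline B_{\rho/2}$, with value in $[0,C_4\delta t_0]$. At that point $u(\cdot,t_0)$ is touched from above by a function within $C\delta t_0$ of $\varphi_{\sigma t_0}$ in $C^2$. Hence
\[
A[u]\le A[\varphi_{\sigma t_0}]+C_5\delta t_0I .
\]
The constant $C_5$ does not depend on $\delta$. If $\delta$ was chosen with $C_5\delta\le c_2\sigma$, then \eqref{exit} shows that $A[u]$ is not admissible. This proves Theorem \ref{break}. \qed

\end{document}
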